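\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

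\title[Regulators on Pencils of Plane Arrangements]{Regulators and Normal Functions on Pencils of Plane Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sasaki constructed explicit $K_1$-cycles on the surfaces $L_1\cdots L_d+tM_1\cdots M_d=0$ in $\PP^3$ and used them to prove the Hodge-$\cD$-Conjecture for general such surfaces when $d=4$. We prove that his cycles span real Deligne cohomology in every degree $d\ge4$, outside a nowhere dense real analytic set of parameters. For $d\ge5$ we also determine the whole image of the regulator on a very general member. It is spanned by these cycles, and its indecomposable part has rank $(d-1)^2(d-2)$. As an application, we show that an exceptional set is unavoidable. In every degree $d\ge5$ the conjecture fails for some smooth members with real coefficients, although it holds for conjugates of the same surfaces under $\operatorname{Aut}(\C)$.
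\end{abstract}

\maketitle

\section{Introduction}

Beilinson's Hodge-$\cD$-Conjecture \cite{Be} is an analogue of the Hodge Conjecture for higher Chow groups. For $K_1$ of a smooth projective complex surface $X$, it asks whether the real regulator
\[
r_{\cD}\otimes\R\colon CH^2(X,1)\otimes\R\longrightarrow H^3_{\cD}(X,\R(2))\cong H^{1,1}(X,\R)
\]
is surjective. This is expected when $X$ is defined over $\overline\Q$. Over $\C$ the answer depends on the surface. Chen and Lewis \cite{CL} proved surjectivity for $K3$ and abelian surfaces which are general in the real analytic Zariski topology, while M\"uller-Stach \cite{MS} showed that it fails for very general surfaces of degree at least $5$ in $\PP^3$.

Sasaki \cite{Sas} studied the surfaces
\begin{equation}\label{pencil}
L_1\cdots L_d+tM_1\cdots M_d=0,
\end{equation}
where the $L_i$ and $M_l$ are linear forms in general position. The $d^2$ lines $L_i=M_l=0$ carry decomposable cycles $\lambda_{il}$, and triangles of these lines carry cycles $\gamma_{ijk,l}$ and $\delta_{i,lmn}$. He proved that their regulators span $H^{1,1}(X,\R)$ for general members of degree $4$ \cite[Theorem 7.1]{Sas}, and he left the degrees $d\ge5$ open.

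The purpose of this paper is to settle that question and to find out how far the answer extends. Theorem \ref{main} states that \emph{Sasaki's cycles span $H^{1,1}(X,\R)$ for every $d\ge4$, outside a nowhere dense real analytic subset of the parameter space}. The conjecture therefore holds for a dense set of members defined over $\Q(\sqrt{-1})$. The theorem also gives the surjectivity onto $H^3_{\cD}(X_{/\R},\R(2))$ for general real members, and so for a dense set of the members defined over $\Q$.

One would like to have the conjecture for all smooth members, possibly with the help of further cycles. We prove that this is false. Theorem \ref{image} states that \emph{for $d\ge5$ and algebraically independent coefficients, Sasaki's cycles span the entire image of $CH^2(X,1)$ in rational Deligne cohomology}. For very general members the indecomposable part of this image has rank exactly $(d-1)^2(d-2)$. Lower bounds for such ranks are known in various families of surfaces, for instance by Nemoto and Sato \cite{NS}; here the main point is the upper bound. When the coefficients are real, complex conjugation confines the regulators of Sasaki's cycles to one eigenspace. This leads to Theorem \ref{failure}: \emph{for $d\ge5$, algebraically independent real coefficients and small $t$, the cokernel of the real regulator has dimension at least $\binom{d-1}{3}$}. These counterexamples are not defined over $\overline\Q$. We do not decide the conjecture for the $\overline\Q$-points of the exceptional set.

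The proof of surjectivity replaces Sasaki's dilogarithm computation by a monodromy argument, and it uses his computation of singularities as an input. We let two copies of the fundamental group act separately on the Hodge filtration and on its conjugate. This device is taken from the work of Andr\'e, Corvaja and Zannier on the Betti map \cite{ACZ}. For the upper bound we use inhomogeneous Picard--Fuchs equations, as in \cite{dAMS}. Along the pencil \eqref{pencil}, the expansion coefficients of their inhomogeneous terms are algebraic solutions of Aomoto's hypergeometric system \cite{AK}. We classify these solutions, and then show by a transcendence criterion of Flajolet \cite{Fl} that only finitely many of them can occur.

Section \ref{s2} collects the facts on normal functions that we need, and Section \ref{s3} describes the family, its cycles and its monodromy. Surjectivity is proved in Section \ref{s4}. Section \ref{s5} treats the differential equations, which are used in Section \ref{s6} to find all normal functions. The counterexamples are given in Section \ref{s7}.

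\section{Regulators and Normal Functions}\label{s2}

Higher Chow groups are taken with rational coefficients. For a rational Hodge structure $V$ of weight $2$, put $J(V)=V_\C/(F^2V+V(2))$. On a smooth surface $X\subset\PP^3$, a class in $CH^2(X,1)$ is represented by a sum $\sum(g_j,C_j)$ of rational functions on curves with $\sum\operatorname{div}g_j=0$. The real regulator $r_\cD$ is the composition of
\[
cl_\cD\colon CH^2(X,1)\to H^3_\cD(X,\Q(2))=J(H^2(X))
\]
with the projection to $H^3_\cD(X,\R(2))$. We identify the latter with $H^{1,1}(X,\R)$, normalized so that $r_\cD(c,C)=\log|c|\cdot[C]$ for $c\in\C^*$.

If $X$ is defined over $\R$, complex conjugation of points induces an involution $\iota$ of $H^2(X,\Q)$. Its $\C$-linear extension exchanges $F^2$ and $\overline{F^2}$. Write $H^{1,1}_\pm$ for its eigenspaces on $H^{1,1}(X,\R)$. Then $H^{1,1}_-=H^3_\cD(X_{/\R},\R(2))$. This space contains the classes of curves defined over $\R$ and the regulators of cycles defined over $\R$.

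Let $\V$ be a polarized variation of weight $2$ on a smooth connected variety $T$. Denote by $NF(T,\V)$ the $\Q$-vector space of extensions of $\Q(-2)$ by $\V$ in the category of admissible variations of mixed Hodge structure. Such a normal function $\nu$ has a value in $J(\V_x)$ at each $x\in T$, and a class $[\nu]\in H^1(T,\V)$. Several normal functions $\nu_1,\dots,\nu_r$ define one extension
\begin{equation}\label{ext}
0\to\V\to\E\to\Q(-2)^r\to0 .
\end{equation}
We use the following standard facts \cite{BZ,Sai,SZ}.
\begin{enumerate}
\item[(N1)] A class in $CH^2(-,1)$ of the total space of a smooth projective family of surfaces defines an admissible normal function, whose values are given by $cl_\cD$ on the fibers.
\item[(N2)] Suppose that $\V$ has no nonzero monodromy invariants. By the theorem of the fixed part, $\nu\mapsto[\nu]$ is injective. Equivalently, if $\nu_1,\dots,\nu_r$ are linearly independent, then $\E_\C$ has no nonzero invariants.
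\item[(N3)] The Hodge bundles of $\E$ are algebraic for the regular singular algebraic structure on $\E\otimes\mathcal O_T$. On a punctured disc with unipotent monodromy, they extend to subbundles of the canonical extension, compatibly with \eqref{ext}, and the relative monodromy filtration exists.
\end{enumerate}
Let $N$ be the logarithm of the monodromy in (N3), and let $W_\bullet V$ be the monodromy filtration of a fiber $V$, centered at $2$. If the weights of $W_\bullet V$ are at most $4$, then the relative filtration on the fiber $E$ has weights at most $4$. Hence
\begin{equation}\label{NE}
NE\subset W_2V .
\end{equation}
The \emph{singularity} of $\nu$ is the restriction of $[\nu]$ to the punctured disc, an element of $\Coker N$.

Finally, fix a point of $T$ and lift the standard basis of $\C^r$ to vectors $v_j\in F^2E$. Up to a nonzero constant, the real regulator of $\nu_j$ is the class of $v_j-\bar v_j$ in $V_\C/(F^2V+\overline{F^2V})=V^{1,1}$. If $\rho$ denotes the dimension of the span of these $r$ regulators, then
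\begin{equation}\label{rank}
\dim\bigl(F^2E+\overline{F^2E}\bigr)=r+2\dim F^2V+\rho .
\end{equation}

\section{The Family of Surfaces and Its Higher Cycles}\label{s3}

Fix $d\ge4$ and put
\[
p=\binom{d-1}{3},\qquad q=(d-1)\binom{d-1}{2}.
\]
Let $R_k$ be the space of forms of degree $k$ on $\C^4$. Let $\cA\subset R_1^{2d}$ be the set of tuples
\[
a=(A_1,\dots,A_{2d})=(L_1,\dots,L_d,M_1,\dots,M_d)
\]
in which any four forms are independent. Write $L=\prod L_i$, $M=\prod M_l$, $f=M/L$ and $X_a=\{L=M\}\subset\PP^3$. Let $S\subset\cA$ be the open set where $X_a$ is smooth. For $t\in\C^*$, let $a_t$ be obtained from $a$ by replacing $M_1$ with $tM_1$. Up to the sign of $t$, the surfaces $X_{a_t}$ form the pencil \eqref{pencil}. We call $a$ \emph{generic} if its $8d$ coefficients are algebraically independent over $\Q$.

The surface $X_a$ meets $\{LM=0\}$ in the lines $\ell_{il}=\{L_i=M_l=0\}$, and it is smooth along them. Sasaki's cycles are
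\begin{align*}
\gamma_{ijk,l}&=(L_j/L_k,\ell_{il})+(L_k/L_i,\ell_{jl})+(L_i/L_j,\ell_{kl}),\\
\delta_{i,lmn}&=(M_m/M_n,\ell_{il})+(M_n/M_l,\ell_{im})+(M_l/M_m,\ell_{in}),\\
\lambda_{il}(c)&=(c,\ell_{il})\qquad(c\in\C^*).
\end{align*}
The cycles $\gamma$ and $\delta$ are defined over $\Q$ on the whole family over $S$. Rescaling a linear form changes them only by cycles $\lambda_{il}(c)$.

Let $\Pi\subset H^2(X_a,\Q)$ be the span of the lines. Their intersection matrix is $\mathbf J\otimes1+1\otimes\mathbf J-d$, where $\mathbf J$ is the $d\times d$ matrix of ones, and it has rank $(d-1)^2+1$. Each of the sums $\sum_i\ell_{il}$ and $\sum_l\ell_{il}$ is a plane section, so $\dim\Pi\le(d-1)^2+1$. Thus $\Pi$ is nondegenerate of dimension $(d-1)^2+1$. The spaces $V=\Pi^\perp$ form a variation $\V$ on $S$. From $h^{1,1}(X_a)=(2d^3-6d^2+7d)/3$ we get
\begin{equation}\label{hodge}
h^{2,0}(V)=p,\qquad h^{1,1}(V)=p+q,\qquad \dim V=3p+q .
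\end{equation}
The cycles $\lambda_{il}(c)$ span the summand $J(\Pi)$ of $J(H^2(X_a))$, and their real regulators span $\Pi_\R$. So only the $\V$-components of normal functions will matter.

Near $t=0$, the total space of the pencil $L=tM$ has nodes at the points $L_i=L_j=M_l=t=0$. A small resolution gives a semistable degeneration \cite[Section 5]{Sas}. Its dual complex is the $2$-skeleton of a $(d-1)$-simplex, which has second Betti number $p$. Hence the monodromy at $t=0$ is unipotent and
\begin{equation}\label{gr}
\dim\operatorname{Gr}^W_4V=\dim\operatorname{Gr}^W_0V=p .
\end{equation}

\begin{lem}\label{irr}
The local system $\V_\C$ is irreducible and has infinite monodromy. In particular, no subgroup of finite index in $\pi_1(S)$ fixes a nonzero vector.
\end{lem}

\begin{proof}
Let $\Sigma$ be the set of pairs $(a,x)$ with $x$ a singular point of $X_a$. No $A_i$ vanishes at $x$. Choose a vector over $x$, and write $A_i=c_iA_i'$ with $A_i'$ equal to $1$ on this vector. The fiber of $\Sigma$ over $x$ is then given by
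\[
\prod_{i\le d}c_i=\prod_{i>d}c_i,\qquad \sum_{i\le d}A_i'=\sum_{i>d}A_i' .
\]
So $\Sigma$ is irreducible of dimension $\dim\cA-1$. In an affine chart the Hessian of $\log f$ at $x$ is $\sum_{i\le d}(dA_i')^2-\sum_{i>d}(dA_i')^2$, which is nondegenerate at a general point of $\Sigma$. There the map $\Sigma\to\cA$ is an immersion with tangent hyperplane $\{\dot L(x)=\dot M(x)\}$, and this hyperplane determines $x$. It follows that $\cA\setminus S$ is an irreducible hypersurface whose general point is a surface with a single node. A general pencil $t\mapsto a_t$ meets this hypersurface only at such points, and transversally because $M(x)\ne0$. All vanishing cycles are therefore conjugate up to sign. They lie in $V$, since the nodes avoid the lines.

Let $V_0$ be their span, and consider $V_0^\perp\subset H^2$ on a general pencil. This local system extends over $\C^*$ and is unipotent at $0$. It is semisimple by \cite{De}, hence constant. By the global invariant cycle theorem \cite{De}, its classes come from a smooth compactification of the total space. That threefold is rational, so the classes are restrictions of divisor classes. In the total space over $\C^*$, the complement of the divisors $\ell_{il}\times\C^*$ is $\PP^3\setminus\{LM=0\}$, which has trivial Picard group. Thus $V_0^\perp\subset\Pi$, and $V_0=V$.

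A nonzero invariant subspace of $V_\C$ is therefore not orthogonal to some vanishing cycle. By the Picard--Lefschetz formula it contains that cycle, and hence all of them. The monodromy is infinite by \eqref{gr}. The last assertion follows because the vectors with finite orbit form an invariant subspace.
\end{proof}

\begin{lem}\label{indep}
The cycles $\gamma_{ijk,l}$ and $\delta_{i,lmn}$ span a subspace of dimension at least $2q$ in $H^1(S,\V)$.
\end{lem}

\begin{proof}
Restrict to a general pencil. By \cite[Theorem 5.1 and Lemma 5.1]{Sas}, which hold for all $d$, the singularities at $t=0$ of the $\gamma_{ijk,l}$ and the $\lambda_{il}(t)$ span a subspace of dimension $1+(d-1)\binom d2=\dim\Pi+q$ in $\Coker(N|H^2)$. Those of the $\lambda_{il}(t)$ lie in $\Pi$. So the singularities of the $\gamma$'s span at least $q$ dimensions in $\Coker(N|V)$.

The $\V$-components of the $\delta$'s have no singularity at $t=0$. Indeed, once the factor $t$ is removed, the functions $M_m/M_n$ on $\ell_{il}$ are units at the nodes of the total space, so these cycles extend to the semistable model (compare \cite[Section 6]{Sas}). At $t=\infty$ the roles of $\gamma$ and $\delta$ are exchanged. The pair of singularities at $0$ and $\infty$ therefore has rank at least $2q$.
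\end{proof}

\section{Hodge-$\cD$-Conjecture in Every Degree}\label{s4}

\begin{thm}\label{main}
Let $d\ge4$.
\begin{enumerate}
\item There is a nowhere dense closed real analytic subset $\cZ\subset S$ such that, for $a\in S\setminus\cZ$, the real regulators of the cycles $\gamma_{ijk,l}$, $\delta_{i,lmn}$ and $\lambda_{il}(2)$ span $H^{1,1}(X_a,\R)$.
\item For every $a$ in a dense Zariski open subset of $\cA$, the set of $t$ with $a_t\in\cZ$ is nowhere dense in $\C^*$.
\item There is a nowhere dense closed real analytic subset $\cZ_\R\subset S(\R)$ such that, for $a\in S(\R)\setminus\cZ_\R$, the same cycles span $H^{1,1}_-=H^3_\cD((X_a)_{/\R},\R(2))$.
\end{enumerate}
\end{thm}

This will follow from a general criterion. The first step of its proof is a standard argument on relative monodromy; compare \cite{An}.

\begin{prop}\label{maxrank}
Let $\V$ be a polarized variation of weight $2$ on a smooth connected variety $T$, with $\V_\C$ irreducible and nonconstant. Let $\nu_1,\dots,\nu_r\in NF(T,\V)$ be linearly independent.
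\begin{enumerate}
\item Outside a nowhere dense closed real analytic subset of $T$, their real regulators span a space of dimension $\min(r,h^{1,1}(V))$.
\item The same holds on a smooth connected subvariety $C\subset T$, provided that the image of $\pi_1(C)$ is normal in $\pi_1(T)$ and acts nontrivially on $V$.
\item Suppose that the data come from a family of surfaces and cycles defined over $\R$. Outside a nowhere dense closed real analytic subset of $T(\R)$, the dimension is $\min(r,\dim V^{1,1}_-)$.
\end{enumerate}
\end{prop}

\begin{proof}
Form the extension \eqref{ext}. Let $G\subset GL(E_\C)$ be the Zariski closure of its monodromy group, and let $K$ be the kernel of the action of $G$ on $V_\C$. The elements of $K$ are the maps $1+h$, where $h$ runs through a $G$-stable linear subspace of $\Hom(\C^r,V_\C)$. The group $G/K$ is reductive, since it acts faithfully and irreducibly on $V_\C$. If the subspace were proper, Schur's lemma would give a vector $c\ne0$ in $\C^r$ killed by every such $h$. Then $G/K$ would act on the inverse image of $\C c$ in $E_\C$, and complete reducibility would give an invariant vector over $c$. This contradicts (N2). Hence
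\begin{equation}\label{full}
1+\Hom(\C^r,V_\C)\subset G .
\end{equation}

(1) On the universal cover $\tilde T$, the Hodge subspace $F(z)=F^2E_z\subset E_\C$ depends holomorphically on $z$. Let $n$ be the maximum of $\dim(F(z)+\overline{F(z)})$. The condition
\[
\dim\bigl(F(z)+\overline{F(z')}\bigr)\le n
\]
is given by equations which are holomorphic in $z$ and antiholomorphic in $z'$. They hold on the diagonal, so they hold identically. Fix $z'$ and let $z$ run through its orbit under the covering group. We obtain $\dim(gF(z')+\overline{F(z')})\le n$ for all $g$ in the monodromy group, and hence for all $g\in G$.

Take $g=1+h$, and let $h_j$ be the value of $h$ on the $j$-th basis vector. Then $gF(z')$ is spanned by $F^2V$ and the vectors $v_j+h_j$. As in \eqref{rank}, the dimension of the sum is $r+2\dim F^2V$ plus the rank of the vectors $v_j-\bar v_j+h_j$ in $V^{1,1}$. By \eqref{full} the $h_j$ are arbitrary. So the maximum of $\rho$ is $\min(r,h^{1,1}(V))$. The locus where $\rho$ is smaller is a proper real analytic subset of the connected manifold $T$.

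(2) The Zariski closure $G_C$ of the monodromy group of $C$ is normal in $G$. For $g\in G_C$ and any $h$, it contains the commutator of $g$ and $1+h$, which is $1+(g-1)h$. The spaces $(g-1)V_\C$ span a nonzero $G$-submodule, hence all of $V_\C$. So \eqref{full} holds for $G_C$, and the proof of (1) applies to $C$.

(3) Let $B$ be a small ball in $T(\R)$, lifted to $\tilde T$. Over $B$, complex conjugation gives a constant $\C$-linear involution $\iota$ of $E_\C$. It is trivial on $\C^r$ and satisfies $\iota F(z)=\overline{F(z)}$ for $z\in B$. The regulators are the classes of $(1-\iota)v_j$, so $\rho\le\dim V^{1,1}_-$.

Let $n$ be the maximum of $\dim(F(z)+\iota F(z))$ on $B$. The condition that this dimension is at most $n$ is holomorphic in $z$, so it holds on all of $\tilde T$. As before, $\dim(gF(z)+\iota gF(z))\le n$ for all $g\in G$. For $z\in B$ and $g=1+h$, the relevant vectors are now $(1-\iota)(v_j+h_j)$. Their classes are arbitrary in $V^{1,1}_-\otimes\C$. So the maximal rank is attained on every ball $B$.
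\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{indep}, we can choose $2q$ of the cycles $\gamma,\delta$ with independent normal functions in $NF(S,\V)$. Since $q\ge p$, we have $2q\ge h^{1,1}(V)$. Lemma \ref{irr} and Proposition \ref{maxrank} show that their regulators span $V^{1,1}_\R$ at a general point of $S$, and $V^{1,1}_-$ at a general point of $S(\R)$. The $\lambda_{il}(2)$ span $\Pi_\R$. This proves (1) and (3), where we take for $\cZ$ the locus in $S$ where the span is not everything.

For (2), choose a dense Zariski open $\cA^\circ\subset\cA$ over which $\mathcal U=\{(a,t)\in\cA^\circ\times\C^*: a_t\in S\}$ is a topological fiber bundle. The map $(a,t)\mapsto(a_t,t)$ identifies $\mathcal U$ with a Zariski open subset of $S\times\C^*$, so $\pi_1(\mathcal U)\to\pi_1(S)$ is onto. The fundamental group of a fiber thus has normal image in $\pi_1(S)$. It acts nontrivially on $V$ by \eqref{gr}, and Proposition \ref{maxrank}(2) applies.
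\end{proof}

\section{Algebraic Solutions of a Hypergeometric System}\label{s5}

From now on $d\ge5$. Put $\sL=\{1,\dots,d\}$ and $\sM=\{d+1,\dots,2d\}$. For $\ell\in R_1$, let $D_{i,\ell}$ be the constant vector field on $R_1^{2d}$ which moves $A_i$ in the direction $\ell$. Let $\theta_i$ be the Euler field of $A_i$, and put $\theta=\theta_{d+1}$.

A \emph{solution} will mean a local holomorphic function $u$ on $\cA$ with values in the dual of $R_{d-4}$, written $u(P)$, such that
\begin{enumerate}
\item[(S1)] $D_{i,\ell}\,u(\ell'P)=D_{i,\ell'}\,u(\ell P)$ for all $i$, all $\ell,\ell'\in R_1$ and all $P\in R_{d-5}$;
\item[(S2)] $\theta_iu=-(\theta+1)u$ for $i\in\sL$, and $\theta_iu=\theta u$ for $i\in\sM$;
\item[(S3)] $\det(g)\,u(P\circ g)(a\circ g)=u(P)(a)$ for $g\in GL_4$ near the identity.
\end{enumerate}
These are linear differential equations of first order. We say that $u$ has \emph{degree $s$} if $\theta u=su$. The basic examples are the integrals $\int G(L,M)P\,\Omega$ over a $3$-cycle, where $G$ is homogeneous of degree $-1$ and $\Omega$ is the contraction of $dx_0\wedge\dots\wedge dx_3$ with the Euler field of $\C^4$.

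The kernel of $R_1\otimes R_k\to R_{k+1}$ is spanned by the elements $\ell\otimes\ell'P-\ell'\otimes\ell P$. Since $d-4\ge1$, condition (S1) therefore allows us to define, for each set of indices $J=\{j_1,\dots,j_m\}$, a function $u_J$ with values in the dual of $R_{d-4+m}$ by
\[
u_J(\ell_1\cdots\ell_mP)=D_{j_1,\ell_1}\cdots D_{j_m,\ell_m}u(P).
\]
Write $A_J=\prod_{j\in J}A_j$. For an ordered quadruple $I$ of indices, let $\Delta_I$ be the determinant of the four forms, and put $\eta_I=\Delta_I\Omega/A_I$ and $k=k(I)=|I\cap\sM|$. Let $I[i\to j]$ be obtained from $I$ by replacing $i$ with $j$. Define
\[
y_I(u)=\Delta_I\,u_{I\cap\sM}(A_{\sL\setminus I}),\qquad y_I'(u)=\Delta_I\,u_{I\cap\sL}(A_{\sM\setminus I}).
\]
These are alternating in $I$, and they are given by differential operators with polynomial coefficients. The products $A_{\sL\setminus I}$ with $I\subset\sL$ span $R_{d-4}$, so the functions $y_I(u)$ determine $u$. In the basic examples, $LG$ and $MG$ are functions of $f$, on which $\theta$ acts as $f\,d/df$. Differentiating the integrand gives
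\begin{equation}\label{integrand}
y_I=\int\theta^k(LG)\,\eta_I,\qquad y_I'=\int(-\theta)^{4-k}(MG)\,\eta_I .
\end{equation}

\begin{lem}\label{pfaff}
Let $u$ be a solution of degree $s$. Put $(\kappa_i,\mu_i)=(1,-s)$ for $i\in\sL$ and $(\kappa_i,\mu_i)=(s,1)$ for $i\in\sM$. Then $y=y(u)$ satisfies
\begin{gather}
dy_I=\sum_{i\in I,\ j\notin I}\kappa_i\mu_j\,y_{I[i\to j]}\,d\log\frac{\Delta_{I[i\to j]}}{\Delta_I},\label{P1}\\
\kappa_jy_I=\sum_{i\in I}\kappa_i\,y_{I[i\to j]}\quad(j\notin I),\label{P2}\\
\sum_j\mu_j\,y_{(j,i_2,i_3,i_4)}=0 .\label{P3}
\end{gather}
If $u$ has degree $s-1$, then $y'(u)$ satisfies the same equations with $(\kappa_i,\mu_i)=(-s,1)$ on $\sL$ and $(1,s)$ on $\sM$.
\end{lem}

\begin{proof}
Let $\sZ=\sL$ in the first case and $\sZ=\sM$ in the second, and write $\theta_iu=\alpha_iu$. In both cases $(\kappa_i,\mu_i)$ equals $(1,\alpha_i+1)$ for $i\in\sZ$, and $(\alpha_i,1)$ for $i\notin\sZ$. For a set $J$ of $4$ or $5$ indices and $Q\in R_{|J|-4}$, put $\Phi_J(Q)=u_{J\setminus\sZ}(QA_{\sZ\setminus J})$. The functions in the statement are $y_I=\Delta_I\Phi_I(1)$. Euler's identity and the Leibniz rule give
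\begin{align*}
\Phi_J(A_i)&=\kappa_i\,\Phi_{J\setminus i}(1)&&(i\in J,\ |J|=5),\\
D_{j,\ell}\,\Phi_I(1)&=\mu_j\,\Phi_{I\cup j}(\ell)&&(j\notin I,\ |I|=4).
\end{align*}
Consequently
\[
D_{j,A_i}\,y_I=\kappa_i\mu_j\,y_{I[i\to j]}\,\Delta_I/\Delta_{I[i\to j]}\qquad(i\in I,\ j\notin I).
\]
This is \eqref{P1} evaluated on the vector $D_{j,A_i}$. By (S3), both sides of \eqref{P1} vanish along the $GL_4$-orbits. These directions and the vectors $D_{j,A_i}$ span the tangent space, so \eqref{P1} holds.

Applying $\Phi_{I\cup j}$ to Cramer's relation $\Delta_IA_j=\sum_{i\in I}\Delta_{I[i\to j]}A_i$ gives \eqref{P2}. For \eqref{P3}, choose $i_1\in\sZ\setminus\{i_2,i_3,i_4\}$ and put $I=(i_1,i_2,i_3,i_4)$. Then $\theta_{i_1}y_I=\mu_{i_1}y_I$, whereas \eqref{P1} gives $\theta_{i_1}y_I=-\sum_{j\notin I}\mu_jy_{I[i_1\to j]}$.
\end{proof}

Let $e_1,\dots,e_{2d}$ be the basis of $\C^{2d}$. Let $\partial$ be the antiderivation of its exterior algebra with $\partial e_i=1$, and let $U\subset\C^{2d}$ be the kernel of $\partial$. Thus $\bw^3U=\partial\bw^4\C^{2d}\cong\bw^4\C^{2d}/\partial\bw^5\C^{2d}$. Put $\sigma_j=-1$ on $\sL$ and $\sigma_j=1$ on $\sM$, and let $\phi=\sum\sigma_je_j$.

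Suppose $s\ne0$. Consider either of the collections
\begin{equation}\label{zz}
z_I=s^{-k}y_I(u)\quad(\deg u=s),\qquad z_I=(-s)^{k-4}y_I'(u)\quad(\deg u=s-1).
\end{equation}
Each is obtained by dividing by $\prod_{i\in I}\kappa_i$. So \eqref{P2} says that $z_I=z(\partial e_I)$ for a function $z$ with values in the dual of $\bw^3U$. In \eqref{P1} the coefficient becomes $\kappa_j\mu_j=s\sigma_j$. Since $\phi\wedge\partial e_I=\sum_{j\notin I}\sigma_j(\sum_{i\in I}e_{I[i\to j]}-e_I)$, in both cases we obtain Aomoto's system
\begin{equation}\label{aomoto}
dz(\eta)=s\sum_I(\phi\wedge\eta)_I\;z(\partial e_I)\;d\log\Delta_I\qquad(\eta\in\bw^3U).
\end{equation}
Here $I$ runs through the increasing quadruples, and $(\ )_I$ is the coefficient of $e_I$.

Let $U_\sL$ be the intersection of $U$ with the span of $e_1,\dots,e_d$, and put $\sH=H_3(\PP^3\setminus\{L=0\},\C)$. By Brieskorn's theorem \cite{Br}, the forms $\eta_I$ with $I\subset\sL$ identify $\sH$ with the dual of $\bw^3U_\sL$, independently of $a$. This space is spanned by small tori around the triple points of $\{L=0\}$. For $c\in\sH$, put
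\[
u^c_s(P)=\int_cf^s\,\frac{P\,\Omega}{L},\qquad z^c_{s,I}=\int_cf^s\,\eta_I .
\]
For any $s$, these functions are defined and holomorphic when each $M_i$ is close to $L_i$. For integers $s\ge0$ they are sums of residues. They are then rational in $a$, and regular wherever the $L_i$ are in general position. The function $u^c_s$ is a solution of degree $s$. By \eqref{integrand},
\begin{equation}\label{contig}
s^{-k}y_I(u^c_s)=z^c_{s,I}=(-s)^{k-4}y'_I(u^c_{s-1}).
\end{equation}
In particular $z^c_s$ solves \eqref{aomoto}.

We shall evaluate $z^c_{s,I}$ at special points. Take $I=(1,2,3,4)$, and put
\[
M_1=L_1+bL_2,\quad M_2=L_2+bL_1,\quad M_3=L_3+b'L_4,\quad M_4=L_4+b'L_3,
\]
and $M_i=L_i$ for $i>4$. Then $f=(1+bx)(1+b/x)(1+b'x')(1+b'/x')$, where $x=L_2/L_1$ and $x'=L_4/L_3$. A nonconstant monomial in $x,x'$ times $\eta_I$ is exact. Hence
\begin{equation}\label{special}
z^c_{s,I}=h_s(b^2)\,h_s(b'^2)\int_c\eta_I,\qquad h_s(x)=\sum_{n\ge0}\binom sn^2x^n={}_2F_1(-s,-s;1;x).
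\end{equation}
This holds for small $b,b'$, and for all $b,b'$ if $s$ is a positive integer. After renumbering, it applies to any $I\subset\sL$.

We use two elementary facts about algebraic functions. First, if an algebraic function has differential $\sum c_m\,d\log\Theta_m$, with constants $c_m$ and pairwise nonproportional irreducible polynomials $\Theta_m$, then all $c_m$ vanish, as one sees by taking residues. Second, an algebraic power series stays algebraic when some of its variables are specialized to a point where it is regular. To see this, treat one variable at a time, and first divide the equation by the largest possible power of that variable, centered at the point.

\begin{prop}\label{algsol}
Let $s>0$ be rational, and let $z$ be a solution of \eqref{aomoto} whose components are algebraic functions. If $s\notin\Z$, then $z=0$. If $s\in\Z$, then $z=z^c_s$ for some $c\in\sH$.
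\end{prop}

\begin{proof}
We degenerate $M$ to $L$. This plays the role of a maximal degeneracy point in the sense of \cite{HLY}. Substitute $M_i=L_i+\tau L_i'$, with new independent linear forms $L_i'$. Grade the exterior algebra by $\Z^d$, giving both $e_i$ and $e_{d+i}$ the degree of the $i$-th unit vector. If $e_I$ has multidegree $m\in\{0,1,2\}^d$, then
\[
\Delta_I=\pm\tau^{n(m)}\bigl(\Theta_m+O(\tau)\bigr).
\]
Here $n(m)$ is the number of entries equal to $2$, and $\Theta_m$ is the determinant of the forms $L_i$ with $m_i\ge1$ and $L'_i$ with $m_i=2$. The $\Theta_m$ are pairwise nonproportional irreducible polynomials. Let $\pi_m$ be the projection to multidegree $m$, and define operators on $\bw^3U$ by
\[
B_m\eta=\partial\,\pi_m(\phi\wedge\eta).
\]

Put $\varepsilon_i=e_{d+i}-e_i$ for $i\in\sL$, so that $\phi=\sum\varepsilon_i$ and $\partial\varepsilon_i=0$. In the basis $\{e_i,\varepsilon_i\}_{i\in\sL}$, define the \emph{level} of a monomial as its number of factors $\varepsilon_i$. Both $\partial$ and $\pi_m$ preserve the level. Hence every $B_m$ raises it by one.

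We claim that the images of the $B_m$ span the part of $\bw^3U$ of positive level. That part is spanned by the elements $\varepsilon_J\wedge\partial e_K$, where $J,K\subset\sL$ are nonempty and $|J|+|K|=4$. Choose $j\in J$ and $i\in\sL\setminus(K\cup j)$, which is possible since $d\ge5$. In the expansion of $\phi\wedge\varepsilon_{J\setminus j}\wedge\partial e_{K\cup i}$, the term $\pm\varepsilon_J\wedge e_K$ is the only one of its multidegree $m$. Thus $B_m(\varepsilon_{J\setminus j}\wedge\partial e_{K\cup i})=\pm\varepsilon_J\wedge\partial e_K$, and the claim follows.

Consider any nonzero Puiseux series solution $\tau^\beta z^0+\cdots$ of \eqref{aomoto}, whose coefficients are local holomorphic functions of $(L_i,L_i')$. The leading terms of the equation give
\[
\beta z^0=s\sum_mn(m)\,z^0\circ B_m,\qquad dz^0=s\sum_m(z^0\circ B_m)\,d\log\Theta_m .
\]
The operator $\sum n(m)B_m$ is nilpotent, so $\beta=0$.

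Now expand a branch of the given $z$, which we may assume nonzero. Then $z^0$ is algebraic. Suppose that $z^0$ is constant in level $n+1$, as it trivially is for $n=3$. For $\eta$ of level $n$, the form $dz^0(\eta)$ is then a constant linear combination of the $d\log\Theta_m$. Hence $z^0(B_m\eta)=0$ for all $m$, and $z^0(\eta)$ is constant. By descending induction and the claim, $z^0$ is constant and vanishes in positive level. So it is given by a functional on $\bw^3U_\sL$, that is, by an element $c\in\sH$.

The solution $z^c_s$ is holomorphic at $\tau=0$ and has the same value $z^0$ there. The difference $z-z^c_s$ has positive order in $\tau$, so it vanishes. If $s\in\Z$, this proves the proposition, since $z_s^c$ is rational.

Let $s\notin\Z$. As $c\ne0$, formula \eqref{special} with a suitable $I$ and $b'=0$ shows that $h_s$ is algebraic. The Gauss equation with parameters $(-s,-s;1)$ is irreducible for $s\notin\Z$, so all its solutions would be algebraic. But it has a logarithmic solution at the origin. This is a contradiction.
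\end{proof}

\begin{lem}\label{trans}
If $\sum\epsilon_nt^n$ and $\sum\binom{2n}{n}^2\epsilon_nt^n$ are both algebraic over $\C(t)$, then $\epsilon_n=0$ for all large $n$.
\end{lem}

\begin{proof}
Suppose not. The coefficients of the two series and of their equations lie in a finitely generated $\overline\Q$-subalgebra of $\C$. Specialize it to $\overline\Q$ so that both equations stay nonzero, and so does some $\epsilon_n$ with $n$ larger than the $t$-degree of the first equation. A polynomial root of that equation has degree at most this $t$-degree. So the specialized series is not a polynomial, and we may assume $\epsilon_n\in\overline\Q$.

By \cite[Theorem D]{Fl}, the coefficients of a nonpolynomial algebraic series in $\overline\Q[[t]]$ satisfy
\[
\epsilon_n=\frac{n^\beta}{\Gamma(\beta+1)}\Bigl(\sum_jC_j\zeta_j^n+o(|\zeta_1|^n)\Bigr).
\]
Here $\beta\in\Q\setminus\Z_{<0}$, the sum is finite and nonempty, the $\zeta_j\ne0$ are distinct and of equal modulus, and the $C_j$ are nonzero algebraic numbers. These data are unique, because a nonzero exponential sum with bases on the unit circle does not tend to $0$.

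Let $\beta'$ and $C_j'$ be the data of the second series. From $\binom{2n}n^2\sim16^n/(\pi n)$ we get $\beta'=\beta-1$ and $C_j'/\Gamma(\beta)=C_j/(\pi\Gamma(\beta+1))$. Thus $C_j=\pi\beta C_j'$, which contradicts the transcendence of $\pi$.
\end{proof}

\section{The Regulator Image of the Generic Surface}\label{s6}

\begin{thm}\label{image}
Let $d\ge5$.
\begin{enumerate}
\item For every \'etale morphism $T\to S$ with $T$ nonempty and connected, $NF(T,\V)$ has dimension $2q=(d-1)^2(d-2)$. It is spanned by the normal functions of the $\gamma_{ijk,l}$ and $\delta_{i,lmn}$.
\item If $a\in S$ is generic, then $cl_\cD(CH^2(X_a,1))$ is spanned over $\Q$ by the classes of the cycles $\gamma_{ijk,l}$, $\delta_{i,lmn}$ and $\lambda_{il}(c)$, $c\in\C^*$.
\item For $a$ outside a countable union of proper complex analytic subsets, this image has dimension $(d-1)^2(d-2)$ modulo the classes of decomposable cycles.
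\end{enumerate}
\end{thm}

\begin{proof}[Proof of (1)]
The image of $\pi_1(T)$ has finite index in $\pi_1(S)$. So $H^1(S,\V)\to H^1(T,\V)$ is injective, and Lemma \ref{indep} gives $2q$ independent normal functions on $T$. Conversely, let $\nu_1,\dots,\nu_r\in NF(T,\V)$ be independent. We must show that $r\le2q$. By Lemma \ref{irr} and (N2), the local system $\E_\C$ of \eqref{ext} has no nonzero invariants. This remains true when we shrink $T$. So we assume that $T$ is affine and finite over a Zariski open subset $S^\circ\subset S$.

\smallskip
\emph{Step 1: the solutions attached to $\E$.}
The residues $\omega(P)=\operatorname{Res}\bigl(P\Omega/(L-M)\bigr)$, for $P\in R_{d-4}$, span $F^2V$. Given a local flat section $v$ of $\E_\C$, choose an algebraic section $v_F$ of $F^2\E$ with the same image in $\C^r$. Put
\[
u_v(P)=\langle v-v_F,\omega(P)\rangle .
\]
This is linear in $v$. It does not change if $v_F$ is replaced by any other local holomorphic lift to $F^2\E$. We need three properties.

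(a) \emph{The function $u_v$ is a solution.} By Griffiths transversality, $\nabla(v-v_F)=-\nabla v_F$ has values in $F^1V$, which is orthogonal to $F^2V$. So $du_v(P)=\langle v-v_F,\nabla\omega(P)\rangle$. Hence $u_v$ satisfies every first order linear equation that the $\omega(P)$ satisfy. These include (S1)--(S3).

(b) \emph{The functions}
\[
w_I=\theta^{4-k}y_I(u_v)-(-\theta)^ky_I'(u_v)
\]
\emph{are algebraic, and so is $y_I(u_v)-y_I'(u_v)$ when $k=2$. They vanish if $v\in\V_\C$.} For $G=1/(L-M)$ we have $LG-MG=1$. By \eqref{integrand}, the operators in question send the forms $P\Omega/(L-M)$ to $\theta^4(1)\,\eta_I=0$ and $\theta^2(1)\,\eta_I=0$ respectively. So they annihilate $\omega$. When they are applied to $u_v$, the Leibniz rule leaves only terms in which $v-v_F$ has been differentiated at least once. Such terms are algebraic, because $\nabla v_F$ is. If $v\in\V_\C$, we can take $v_F=0$.

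(c) \emph{If $v\in\V_\C$ and $u_v=0$, then $v=0$.} By analytic continuation, the flat sections orthogonal to $F^2$ form a proper sub-local system of $\V_\C$ on $S$. It is zero by Lemma \ref{irr}.

\smallskip
\emph{Step 2: expansion along the pencils.}
Choose a small ball $\mathcal B$ around a general point of $\cA$, such that $a_t\in S^\circ$ for all $a\in\mathcal B$ and all small $t\ne0$. After taking a root $t^{1/e}$, the map $(a,t)\mapsto a_t$ lifts to $T$. The monodromy of $\E$ around $t^{1/e}=0$ is unipotent. Let $N$ be its logarithm, and let $v\in\Ker N$.

The section $v$ lies in the canonical extension, and by (N3) we can choose $v_F$ in that extension as well. Also $\omega(P)$ extends to a section of the relative dualizing sheaf of the semistable model, so it lies in the canonical extension by \cite{St}. Hence $u_v$ is holomorphic in $t^{1/e}$ at $0$:
\[
u_v(a_t)=\sum_{s\in\frac1e\Z,\ s\ge0}t^s\,u_s(a).
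\]
The equations (S1)--(S3) are invariant under rescaling $M_1$, so each $u_s$ is a solution of degree $s$. Put $u_s=0$ for $s<0$. The operator $y_I$ preserves the degree in $M_1$, and $y'_I$ raises it by one. So the coefficients of $t^s$ in $y_I(u_v)$ and $y_I'(u_v)$ are $y_I(u_s)$ and $y_I'(u_{s-1})$. We shall use repeatedly that the Puiseux coefficients of an algebraic function of $(a,t)$ are algebraic in $a$.

\smallskip
\emph{Step 3: the constant terms $u_0$ span a space of dimension at most $p+2q$.}
Apply Lemma \ref{pfaff} to $y_I=y_I(u_0)$ with $s=0$. Regard $y$ as a functional on $\bw^4(\C^\sL\oplus\C^\sM)$. By \eqref{P2} it kills the image of the contraction with $\sum_{i\in\sL}e_i^*$. By \eqref{P3} it kills all multiples of $\sum_{j\in\sM}e_j$. So its components with a given $k$ lie in a fixed space of dimension $\binom{d-1}{3-k}\binom{d-1}{k}$. For $k=0,1,2,3,4$ these dimensions are $p,q,q,p,0$.

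Equation \eqref{P1} reads
\[
dy_I=\sum_{i\in I\cap\sL,\ j\in\sM\setminus I}y_{I[i\to j]}\,d\log\frac{\Delta_{I[i\to j]}}{\Delta_I}.
\]
Hence the components with $k=3$ are constant. For $k=2$, the function $y_I$ is the constant term in $t$ of $y_I(u_v)-y_I'(u_v)$, so it is algebraic by (b). The displayed equation then forces all components with $k=3$ to vanish. Thus the value of $y$ at one point lies in a fixed space of dimension $p+2q$. This value determines $y$ by \eqref{P1}, and $y$ determines $u_0$.

\smallskip
\emph{Step 4: if $u_0=0$, then $v=0$.}
We have $w_I(a_t)=\sum_{s>0}t^sw_{s,I}(a)$, where
\begin{equation}\label{rec}
w_{s,I}=s^4\bigl(s^{-k}y_I(u_s)-(-s)^{k-4}y_I'(u_{s-1})\bigr).
\end{equation}
By \eqref{zz} and (b), each $w_s$ is an algebraic solution of \eqref{aomoto}. Proposition \ref{algsol} gives $w_s=0$ for $s\notin\Z$, and $w_s=s^4z_s^{c_s}$ with $c_s\in\sH$ for $s\in\Z$.

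Fix $I\subset\sL$ and put $\epsilon_s=s^4\int_{c_s}\eta_I$. The series $\sum t^sw_{s,I}(a)$ is algebraic over $\C(a,t)$. Its coefficients are rational functions, regular wherever the $L_i$ are in general position. Specialize it to the points of \eqref{special} with $b=b'=0$ and with $b=b'=1$. Since $h_s(0)=1$ and $h_s(1)=\binom{2s}s$, both $\sum\epsilon_st^s$ and $\sum\binom{2s}s^2\epsilon_st^s$ are algebraic. By Lemma \ref{trans}, almost all $\epsilon_s$ vanish. This holds for every $I\subset\sL$, so almost all $c_s$ vanish.

Recall that $y(u_s)$ determines $u_s$. Induction on $s$, using \eqref{rec} and \eqref{contig}, now gives
\begin{equation}\label{us}
u_s=0\quad(s\notin\Z),\qquad u_s=u_s^{c_1+\dots+c_s}\quad(s=1,2,\dots).
\end{equation}
Put $c=\sum_sc_s$. For small $t$, the cycle $c$ avoids $X_{a_t}$, and
\[
\sum_{s=0}^\infty t^su^c_s(P)=\int_c\frac{P\,\Omega}{L-tM}.
\]
This is a period of $\omega(P)$. So it equals $u_{v'}(P)$ for a flat section $v'$ of $\V_\C$. By \eqref{us}, $u_{v-v'}$ is a finite sum of rational functions.

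Analytic continuation along any $g\in\pi_1(T)$ therefore gives $u_{(g-1)(v-v')}=0$. Since $(g-1)(v-v')\in\V_\C$, it vanishes by (c). Thus $v-v'$ is invariant, and so $v=v'\in\V_\C$. Now (b) gives $w=0$, so all $c_s$ vanish. Then $u_v=0$ by \eqref{us}, and $v=0$ by (c).

\smallskip
\emph{Step 5: conclusion.}
Steps 3 and 4 give $\dim\Ker N\le p+2q$ on $E_\C$. By \eqref{NE}, \eqref{hodge} and \eqref{gr}, we have $\rk N\le\dim W_2V\le2p+q$. Therefore
\[
3p+q+r=\dim E\le(p+2q)+(2p+q),
\]
that is, $r\le2q$.
\end{proof}

\begin{proof}[Proof of (2) and (3)]
Let $a$ be generic and $\xi\in CH^2(X_a,1)$. The class $\xi$ is defined over a finitely generated extension of $\Q(a)$ in $\C$. By spreading out, there are a smooth morphism $T'\to S$, a complex point $a'$ over $a$, and a higher cycle on the pulled back family whose fiber at $a'$ is $\xi$. Cutting $T'$ by general hypersurfaces through $a'$ gives a connected $T\ni a'$ which is \'etale over $S$. By (N1) and (1), the component of $cl_\cD(\xi)$ in $J(V)$ is a rational combination of those of the $\gamma$'s and $\delta$'s. The $\lambda_{il}(c)$ span $J(\Pi)$, so (2) follows.

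In particular the image in $J(V)$ is countable. Hence $V$ contains no nonzero divisor class, and the classes of decomposable cycles form exactly $J(\Pi)$. Each of the countably many nonzero elements of $NF(S,\V)$ vanishes only on a countable union of proper analytic subsets. For a generic $a$ outside all of these, evaluation at $a$ is injective on $NF(S,\V)$. This proves (3).
\end{proof}

\section{Application: Surfaces with Non-surjective Real Regulator}\label{s7}

For $a\in S(\R)$, put $h^+(a)=\dim H^{1,1}_+(X_a)$. The Lefschetz fixed point formula for $\iota$ gives
\[
h^+(a)=\tfrac12\bigl(h^{1,1}(X_a)-2+\chi(X_a(\R))\bigr).
\]
In the next theorem, $CH^2(X_a,1)$ is the higher Chow group of the complex surface.

\begin{thm}\label{failure}
Let $d\ge5$.
\begin{enumerate}
\item If $a\in S(\R)$ is generic, the cokernel of
\[
r_\cD\otimes\R\colon CH^2(X_a,1)\otimes\R\to H^{1,1}(X_a,\R)
\]
has dimension at least $h^+(a)$. Equality holds if $a\notin\cZ_\R$.
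\item For every $a\in\cA(\R)$ and all sufficiently small real $t\ne0$, we have $h^+(a_t)\ge\binom{d-1}3$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Theorem \ref{image}(2), the image is spanned by the classes of the lines and the regulators of the $\gamma$'s and $\delta$'s. All these are defined over $\R$, so the image lies in $H^{1,1}_-$. By Theorem \ref{main}(3) it equals $H^{1,1}_-$ when $a\notin\cZ_\R$.

(2) Near a triple point of $\{L=0\}$ there are holomorphic coordinates $x_1,x_2,x_3$, compatible with complex conjugation, in which $L/M=x_1x_2x_3$. The surface $X_{a_t}$ contains the torus
\[
x_1x_2x_3=t,\qquad|x_1|=|x_2|=|x_3|=|t|^{1/3}.
\]
Conjugation maps this torus to itself and preserves its orientation. It has self-intersection $0$, as one sees by changing the radii. The tori at different triple points are disjoint. So their classes span an isotropic subspace $Y$ of the $\iota$-invariant part of $H^2(X_{a_t},\R)$.

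As $t\to0$, the period of $\omega(P)$ on such a torus tends to a nonzero constant times the value of $P$ at the triple point. The products of $d-3$ of the $L_i$ form a basis of $R_{d-3}$, and each is nonzero at exactly one triple point. Hence no nonzero form of degree $d-3$ or $d-4$ vanishes at all the triple points. It follows that $\dim Y\ge\dim R_{d-4}=p$ for small $t$.

The intersection form is positive definite on the real part of $H^{2,0}\oplus H^{0,2}$. So $Y$ projects injectively to $H^{1,1}_+$.
\end{proof}

\begin{cor}
For every $d\ge5$, the points $a\in S$ at which the Hodge-$\cD$-Conjecture for $CH^2(X_a,1)$ fails are not contained in any countable union of proper complex analytic subsets. Moreover, there are $a\in S$ and $\sigma\in\operatorname{Aut}(\C)$ such that the conjecture fails for $X_a$ and holds for the conjugate surface $X_{\sigma(a)}$.
\end{cor}

\begin{proof}
The function $h^+$ is locally constant on $S(\R)$. By Theorem \ref{failure}, the conjecture thus fails at every generic point of a nonempty open subset of $S(\R)$. The generic points have full measure in this subset, whereas a proper complex analytic subset of $S$ meets $S(\R)$ in a set of measure zero. This proves the first assertion.

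The generic points also have full measure in $S(\C)$, so some of them lie outside $\cZ$. The conjecture holds there by Theorem \ref{main}. Any two generic points are conjugate under $\operatorname{Aut}(\C)$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{failure}(2) also works for $d=4$. So even for quartics, the cycles $\gamma,\delta,\lambda$ do not span $H^{1,1}(X_{a_t},\R)$ when $a$ is real and $t$ is real and small. In every degree, the word ``general'' in the spanning statement must therefore be understood in the real analytic sense. Theorem \ref{image} uses $d\ge5$ in an essential way, since (S1) is empty for $d=4$.
\end{remark}

\begin{thebibliography}{dAMS}

\bibitem[An]{An} Y. Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. 82 (1992), 1--24.

\bibitem[ACZ]{ACZ} Y. Andr\'e, P. Corvaja and U. Zannier, \emph{The Betti map associated to a section of an abelian scheme}, Invent. Math. 222 (2020), 161--202.

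\bibitem[dAMS]{dAMS} P. L. del Angel and S. M\"uller-Stach, \emph{The transcendental part of the regulator map for $K_1$ on a mirror family of $K3$-surfaces}, Duke Math. J. 112 (2002), 581--598.

\bibitem[AK]{AK} K. Aomoto and M. Kita, \emph{Theory of Hypergeometric Functions}, Springer, 2011.

\bibitem[Be]{Be} A. Beilinson, \emph{Higher regulators and values of $L$-functions}, J. Soviet Math. 30 (1985), 2036--2070.

\bibitem[Br]{Br} E. Brieskorn, \emph{Sur les groupes de tresses}, S\'eminaire Bourbaki 1971/72, Lecture Notes in Math. 317, Springer, 1973, 21--44.

\bibitem[BZ]{BZ} J.-L. Brylinski and S. Zucker, \emph{An overview of recent advances in Hodge theory}, Several Complex Variables VI, Encyclopaedia Math. Sci. 69, Springer, 1990, 39--142.

\bibitem[CL]{CL} X. Chen and J. D. Lewis, \emph{The Hodge-$\cD$-conjecture for $K3$ and abelian surfaces}, J. Algebraic Geom. 14 (2005), 213--240.

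\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem[Fl]{Fl} P. Flajolet, \emph{Analytic models and ambiguity of context-free languages}, Theoret. Comput. Sci. 49 (1987), 283--309.

\bibitem[HLY]{HLY} S. Hosono, B. H. Lian and S.-T. Yau, \emph{Maximal degeneracy points of GKZ systems}, J. Amer. Math. Soc. 10 (1997), 427--443.

\bibitem[MS]{MS} S. M\"uller-Stach, \emph{Constructing indecomposable motivic cohomology classes on algebraic surfaces}, J. Algebraic Geom. 6 (1997), 513--543.

\bibitem[NS]{NS} Y. Nemoto and K. Sato, \emph{Construction of higher Chow cycles on cyclic coverings of $\PP^1\times\PP^1$, Part II}, arXiv:2603.04888.

\bibitem[Sai]{Sai} M. Saito, \emph{Admissible normal functions}, J. Algebraic Geom. 5 (1996), 235--276.

\bibitem[Sas]{Sas} T. Sasaki, \emph{Limits and singularities of normal functions}, arXiv:1809.05633.

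\bibitem[St]{St} J. Steenbrink, \emph{Limits of Hodge structures}, Invent. Math. 31 (1976), 229--257.

\bibitem[SZ]{SZ} J. Steenbrink and S. Zucker, \emph{Variation of mixed Hodge structure I}, Invent. Math. 80 (1985), 489--542.

\end{thebibliography}

\end{document}
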